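\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A signature formula for the change of the\\
Chern numbers at multiple band crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\Ch}{{\rm Ch}}
\newcommand{\TR}{{\rm Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CC}{{\bf C}}
\newcommand{\RR}{{\bf R}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Zz}{{\cal Z}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\maketitle

\begin{abstract}
We consider a hermitian matrix depending on a point of a surface and on a
control parameter, and allow any number of its bands to meet. We express the
change of the Chern number of each band through the signatures of explicit
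matrices, built from finitely many Taylor coefficients at the touching points.
The result covers every isolated touching of a real analytic family. For a
$k$-fold touching the formula has denominator $2^{k-2}$, and this cannot be
lowered.
\end{abstract}

\section{Introduction}

The electronic bands of a planar crystal and the rotational bands of a molecule
are eigenvalues $E_1\leq\dots\leq E_N$ of a hermitian matrix that varies over a
torus or a sphere. An isolated band carries a Chern number, which fixes a Hall
conductance \cite{TKN,Si} or the number of levels in a rotational multiplet
\cite{FZ}. When a control parameter is varied, this integer can jump only where
bands meet. Bellissard \cite{Be} treated the meeting of two bands. Writing the
effective Hamiltonian as $f_0+\vec\sigma\cdot\vec f$, he showed that the jump is
the sum of the local degrees of $\vec f$, which he called Berry indices. He
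evaluated them for conical touchings, where the index is the sign of the Jacobian
of $\vec f$, and for parabolic ones. More degenerate touchings of two bands fall
under the theorem of Eisenbud, Levine and Khimshiashvili \cite{EL,Kh}, which gives
the local degree of a map as the signature of a quadratic form on its local
algebra.

Symmetries also produce touchings of three or more bands \cite{Br}, and there is
then no map $\vec f$. The jump is still a sum of local charges \cite{KKW}, but
these are integrals over eigenvectors that are usually unknown. They have been
found for spin models \cite{Ber} and for linear triple crossings \cite{Hu}, and
they are constrained by rotation symmetries \cite{Al}. The closest work to ours is
that of Frank, P\'alyi, Pint\'er and Varjas \cite{FPPV}, which extends \cite{PFVP}.
They attach a local algebra to a multiple touching, and prove that its dimension
bounds the number of conical points into which the touching can split; see
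\cite{Zhe} for the sharpness of this bound in spin models. That dimension does
not determine the charges. We give here a closed algebraic formula for all the
charges. To our knowledge none was available beyond two bands.

Throughout, {\em $M$ is a closed oriented surface, $H(\epsilon,x)$ is a smooth
$N\times N$ hermitian matrix on $[-1,1]\times M$, and its spectrum is simple at
$\epsilon=\pm1$}. A {\em touching} is a pair $\tau=(E_*,p_*)$ such that $E_*$ is a
multiple eigenvalue of $H$ at $p_*=(\epsilon_*,x_*)$. Near $\tau$ we measure the
energy $E$ from $E_*$ and use coordinates $p=(\epsilon-\epsilon_*,\xi_1,\xi_2)$,
where $\xi$ is an oriented chart of $M$ centered at $x_*$.

Let $g_j=E_{j+1}-E_j$ be the $j$-th gap. Where $g_j>0$, let $\Pi_j$ be the
projection on the bands above it. If $E_j(p_*)=E_{j+1}(p_*)=E_*$ and $p_*$ is an
isolated zero of $g_j$, the {\em Berry index of the $j$-th gap} is
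\begin{equation}
\label{index}
n_j(\tau)=\frac{1}{2\pi i}\int_{|p|=\rho}\TR(\Pi_j\,d\Pi_j\wedge d\Pi_j),
\qquad \rho\mbox{ small}.
\end{equation}
We put $n_j(\tau)=0$ if the gap does not close at $\tau$, and $n_0=n_N=0$. For two
bands, $n_1$ is the local degree of $\vec f$. If there are finitely many
touchings, Stokes' theorem gives, as in \cite{Be}, the change of the Chern number
of the $l$-th band between $\epsilon=-1$ and $\epsilon=1$:
\begin{equation}
\label{stokes}
\Delta\Ch_l=\sum_\tau\big(n_{l-1}(\tau)-n_l(\tau)\big).
\end{equation}

Our formula for $n_j$ uses the following objects. Put $y=(E,p)$ and
$$
K(y)=H(p)-E,\qquad A(y)=\adj K(y),
$$
where $\adj$ is the transposed matrix of cofactors. Let $I\subset\RR[[y]]$ be the
ideal generated by the Taylor series of the real and imaginary parts of the entries
of $A$. The quotient $Q=\RR[[y]]/I$ is a real form of the algebra of \cite{FPPV}.
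We say that $\tau$ is {\em of finite type} if $\mu=\dim Q$ is finite. The role of
the Jacobian is played by the real function $J$ defined by
\begin{equation}
\label{J}
\TR(dA\wedge dK\wedge dA\wedge dK)=48\,i\,J\;dE\wedge dp_1\wedge dp_2\wedge dp_3 .
\end{equation}
Choose a basis $e_1,\dots,e_\mu$ of $Q$ and a linear form $\varphi:Q\to\RR$,
extended $\CC$-linearly to $Q\otimes\CC$. For $0\leq m\leq N-2$ define the
hermitian matrix
\begin{equation}
\label{G}
(G_m)_{a\alpha,\,b\beta}=\varphi\big(e_a\,e_b\,\det K_{\alpha\beta}\big).
\end{equation}
Here $\alpha,\beta$ run over the $m$-element subsets of $\{1,\dots,N\}$,
$K_{\alpha\beta}$ is the corresponding submatrix, and the empty determinant is $1$.
Let $s_m(\tau)=\sig G_m$ be the number of positive eigenvalues of $G_m$ minus the
number of negative ones.

\begin{theo}
\label{main}
Let $\tau$ be of finite type. Then $\tau$ is isolated, and $J$ is a nonzero
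element of $Q$ that spans the annihilator of the maximal ideal. For every
$\varphi$ with $\varphi(J)>0$,
\begin{equation}
\label{formula}
\sum_{j=1}^{N-1}n_j(\tau)\,z^{j-1}
=\frac{1}{2^{N-2}}\sum_{m=0}^{N-2}s_m(\tau)\,(1-z)^m(1+z)^{N-2-m}.
\end{equation}
If all touchings are of finite type, it follows that
$$
\sum_{l=1}^{N}\Delta\Ch_l\;z^{l-1}
=-\frac{1}{2^{N-2}}\sum_\tau\sum_{m=0}^{N-2}s_m(\tau)\,(1-z)^{m+1}(1+z)^{N-2-m}.
$$
\end{theo}

\noindent For $N=2$, $J$ is the Jacobian of $\vec f$ and (\ref{formula}) is the
formula of \cite{EL,Kh}. No eigenvector and no perturbation of $H$ is needed to
evaluate (\ref{formula}). If only $k$ bands meet at $\tau$, one may shorten the
computation by passing to a $k\times k$ effective Hamiltonian and taking $N=k$.
The matrices with $m>0$ have no counterpart for two bands, and they are needed:
Section~\ref{comp} contains two triple touchings with the same pair $(Q,J)$ and
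different indices.

An isolated touching need not be of finite type, because $A$ may vanish along a
complex curve. The next result removes this restriction. Let $S_1,S_2,S_3$ be the
matrices of spin $(N-1)/2$.

\begin{theo}
\label{analytic}
Suppose that the $j$-th gap closes at $\tau$ and that $g_j(p)\geq c|p|^r$ near
$p=0$, with $c>0$ and $r$ a positive integer. Nothing is assumed about the other
gaps. Let $H^{(r)}$ be the Taylor polynomial of $H$ of degree $r$. Then
$$
\widetilde H(p)=H^{(r)}(p)+p_1^{r+1}S_1+p_2^{r+1}S_2+p_3^{r+1}S_3
$$
has a touching of finite type at $\tau$, with the same index $n_j$ as $H$. Such
$c$ and $r$ exist whenever $H$ is real analytic and $p_*$ is an isolated zero of
$g_j$.
\end{theo}

\noindent Some hypothesis of this kind is necessary, since
$e^{-1/|p|^2}\vec\sigma\cdot\vec\omega(p/|p|)$ has a zero Taylor series for every
smooth map $\vec\omega:S^2\to S^2$.

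At $z=0$ and $N=k$, eq.~(\ref{formula}) reads
$2^{k-2}n_1=\sig(G_0\oplus\dots\oplus G_{k-2})$. Neither the factor $2^{k-2}$ nor
the exponential size of the matrix can be avoided.

\begin{theo}
\label{optimal}
For every $k\geq3$ there is a family of $k\times k$ Hamiltonians $H_a(p)$,
polynomial in $p$ and in $a\in\RR^{k-2}$, each having a $k$-fold touching of finite
type at the origin, with the following property. Let $q$ be a positive integer and
$F(a)$ a hermitian matrix whose entries are rational functions of $a$. If
$\sig F(a)=q\,n_1(H_a)$ outside a proper algebraic subset, then $2^{k-2}$ divides
$q$, and $F$ has at least $q$ rows.
\end{theo}

\section{Proof of the main result}
\label{proof}

We follow the plan of the deformation proof of the Eisenbud--Levine--Khimshiashvili
theorem \cite[\S5]{AGV}: split the touching into conical points and check that the
signatures do not change. Inserting weights in a form in order to sort real points
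by signs is a classical device \cite{BPR}. The new difficulty is that $G_m$ is
degenerate for $m>0$, so its signature could jump under a perturbation. We will
show that its rank is constant.

Let $X$ be an $N\times N$ matrix of indeterminates, and let $B$ be the quotient of
$\CC[X]$ by the entries of $\adj X$. We abbreviate ``maximal Cohen--Macaulay'' to
MCM. Three published results are used.

\begin{description}
\item[(a)] $B$ is a normal Gorenstein domain of dimension $N^2-4$. Its variety $Z$
consists of the matrices of corank at least $2$. Those of corank at least $3$ have
codimension $5$ in $Z$, and are absent if $N=2$ \cite{GN,BV}.
\item[(b)] For $1\leq m\leq N-2$, the image of
$\Lambda^mX:\Lambda^mB^N\to\Lambda^mB^N$ is an MCM $B$-module. This is
\cite[Theorem A]{BLV} for the partition $(1^m)$.
\item[(c)] Let $\Oo$ be a ring of convergent power series, and suppose that
$R'=\Oo\{y_1,\dots,y_n\}/(h_1,\dots,h_n)$ is finite and free over $\Oo$. Then
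$\Hom_\Oo(R',\Oo)$ is a free $R'$-module of rank one. It has a generator $\eta$
such that the trace of multiplication by $f\in R'$ equals
$\eta(f\det\partial h/\partial y)$ \cite{SS}.
\end{description}

We begin with the meaning of $J$. Formula (\ref{J}) defines a function $J_X$ for
any matrix function $X(y)$. If $X$ is hermitian, $J_X$ is real. Indeed, complex
conjugation reverses the order of the four one-forms in the trace, and a cyclic
permutation restores that order with a minus sign. For constant invertible $g,g'$
one has $\adj(gXg')=\det(gg')\,g'^{-1}(\adj X)\,g^{-1}$, and therefore
$J_{gXg'}=\det(gg')^2J_X$.

\begin{lem}
\label{jac}
$J_X$ vanishes wherever $X$ has corank at least $3$. At a point of corank $2$,
suppose that
$X=\left(\begin{smallmatrix}X_{11}&X_{12}\\X_{21}&D\end{smallmatrix}\right)$ with
$D$ invertible of size $N-2$, and write
$h=X_{11}-X_{12}D^{-1}X_{21}=h_0+\vec\sigma\cdot\vec h$. Then $h_0,\dots,h_3$
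generate locally the same ideal as the entries of $\adj X$, and at that point
$$
J_X=-(\det D)^2\,\det\frac{\partial(h_0,h_1,h_2,h_3)}{\partial(E,p_1,p_2,p_3)} .
$$
\end{lem}

\noindent{\em Proof.} At corank $3$ or more, $d\adj X=0$. Near a point of corank
$2$ we have $X=L\diag(h,D)L'$ with $L,L'$ block triangular and unipotent. Hence
$$
\adj X=L'^{-1}\diag\big(\det D\,\adj h,\ \det h\,\adj D\big)L^{-1},
$$
which gives the claim on ideals. At the point itself $h=0$. There
$d\adj X=\det D\;L'^{-1}\diag(d\adj h,0)L^{-1}$, and the upper left block of
$L^{-1}dX\,L'^{-1}$ is $dh$. Thus $J_X=(\det D)^2J_h$. Since
$\adj h=h_0-\vec\sigma\cdot\vec h$,
$$
d\adj h\wedge dh=2\sum_{(a,b,c)}\big(dh_0\wedge dh_c-i\,dh_a\wedge dh_b\big)\sigma_c ,
$$
summed over the cyclic permutations of $(1,2,3)$. The trace of the square of this
form is $-48i\,dh_0\wedge dh_1\wedge dh_2\wedge dh_3$. \hfill$\Box$

\begin{lem}
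\label{mcm}
For $1\leq m\leq N-2$, the cokernel $C_m$ of $\Lambda^mX$ over $B$ is MCM.
\end{lem}

\noindent{\em Proof.} As $B$ is Gorenstein, it suffices to show that
$\Ext^i(C_m,B)=0$ for $i>0$. Let $V$ be the image of $\Lambda^mX$ and $V'$ the image
of its transpose. Both are MCM, by (b) and the automorphism $X\mapsto X^t$ of $B$.
Dualizing $0\to V\to\Lambda^mB^N\to C_m\to0$ gives $\Ext^i(C_m,B)=0$ for $i\geq2$,
and an exact sequence
$$
0\to V'\to V^*\to\Ext^1(C_m,B)\to0 .
$$
Here $V^*=\Hom(V,B)$ is embedded in $(\Lambda^mB^N)^*$ through the surjection
$\Lambda^mB^N\to V$.

Where $X$ has corank exactly $2$, it is locally equivalent to $\diag(0,1_{N-2})$,
so $C_m$ is locally free. By (a), a minimal prime of the support of
$\Ext^1(C_m,B)$ would thus have height at least $5$. At that prime $V'$ has depth at
least $2$, and the torsion-free module $V^*$ has depth at least $1$. Their quotient
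then has positive depth. This is impossible for a nonzero module of finite length,
so the support is empty. \hfill$\Box$

\paragraph{Reduction to polynomials -}
Let $\mm$ be the maximal ideal of $\RR[[y]]$, so that $\mm^\mu\subset I$. Replace
$H$ by its Taylor polynomial of degree $\mu+1$. The entries of $A$ change by
elements of $\mm^{\mu+2}\subset\mm I$, so $I$ is unchanged by Nakayama's lemma. The
classes of $J$ and of the minors of $K$ are unchanged too.

For the polynomial, the inclusion $\mm^\mu\subset I$ also holds in the ring of
convergent series. Hence $|y|^\mu\leq C\|A(y)\|$ near $0$. If the $j$-th gap closes
at $\tau$, take $y=(E_j(p),p)$. Then
$\|A(y)\|=\prod_{l\neq j}|E_l-E_j|\leq C'g_j(p)$, and so $g_j(p)\geq c|p|^\mu$. The
discarded remainder is $O(|p|^{\mu+2})$. The gap therefore stays open for small
$p\neq0$ along the segment joining the polynomial to $H$. This shows that $\tau$ is
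isolated and that the truncation preserves the indices. We may now assume that $H$
is a polynomial, and that the $e_a$ are represented by real polynomials.

\paragraph{The unfolding -}
For $y\in\CC^4$ and a complex $N\times N$ matrix $T$, put
$$
X(y,T)=K(y)+T,\qquad \Zz=\{(y,T):\adj X(y,T)=0\}.
$$
We write $J$ for $J_X$, the derivatives being taken in $y$ only. The change of
variables $(y,T)\mapsto(y,X)$ identifies $\Zz$ with $\CC^4\times Z$. By (a), the
analytic local ring $R$ of $\Zz$ at the origin is a normal Gorenstein domain of
dimension $N^2$. By Lemma~\ref{mcm}, the cokernel of $\Lambda^mX$ over $R$ is MCM.

Let $\Oo=\CC\{T\}$. The quotient of $R$ by the entries of $T$ is $Q\otimes\CC$, so
$R$ is finite over $\Oo$ by the Weierstrass theorem. The ring $\Oo$ is regular of
dimension $N^2$, so MCM $R$-modules are free over it. Consequently $R$ is free with
basis $e_1,\dots,e_\mu$, and the cokernels of the $\Lambda^mX$ are free. Since $R$ is
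Gorenstein, $\Hom_\Oo(R,\Oo)$ is a free $R$-module with one generator $\lambda$.

Fix a neighbourhood $U=\{|E|<\rho_0,\ |p|<\rho\}$ in $\CC^4$ whose closure contains
no zero of $A$ other than $0$. Take $\rho_0$ small, and then $\rho$ so small that,
for real $|p|\leq\rho$, the bands meeting at $\tau$ lie in $(-\rho_0,\rho_0)$ and the
others lie outside $[-\rho_0,\rho_0]$. For a small ball $W$ around $T=0$, the
projection $\Zz\cap(U\times W)\to W$ is a finite map. By coherence, the statements
of the last paragraph hold over all of $W$, once $W$ is shrunk.

Let $Y_T\subset U$ be the fibre over $T$. Let $Q_T$ be its algebra, that is, the
product over $y\in Y_T$ of the local algebras defined by the entries of
$\adj X(\cdot,T)$. It has basis $e_1,\dots,e_\mu$, and $\lambda$ induces on it a
linear form $\lambda_T$ for which $(\lambda_T(e_ae_b))$ is invertible. Consider
$$
G_m(T)_{a\alpha,\,b\beta}=\lambda_T\big(e_a\,e_b\,\det X_{\alpha\beta}\big).
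$$
This matrix is holomorphic in $T$. It is the product of an invertible matrix with
the matrix of $\Lambda^mX$ acting on $Q_T\otimes\Lambda^m\CC^N$. The cokernel of
the latter is the fibre of a free module (zero if $m=0$). Hence {\em the rank of
$G_m(T)$ does not depend on $T\in W$}.

\paragraph{Normalization of $\lambda$ -}
The trace ${\rm tr}(f)$ of multiplication by $f$ is $\Oo$-linear in $f\in R$. Thus
${\rm tr}(f)=\lambda(\delta f)$ for some $\delta\in R$, and $\delta\neq0$ because
${\rm tr}(1)=\mu$. At a point of $\Zz$ of corank $2$, we can permute rows and columns
so that Lemma~\ref{jac} applies. Together with (c), it shows that $J$ and $\delta$
differ by a unit in the local ring of that point. So $J/\delta$ and $\delta/J$ are
holomorphic outside a subset of codimension $5$. By normality both extend, and
$J/\delta$ is a unit of $R$. After changing the generator $\lambda$, we have
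\begin{equation}
\label{trace}
{\rm tr}(f)=\lambda(Jf).
\end{equation}
At $T=0$ this reads $\lambda_0(Jf)=\mu f(0)$. The pairing $\lambda_0(ff')$ is
nondegenerate, so $J$ is nonzero in $Q$ and spans the annihilator of the maximal
ideal.

Since $R$ is a domain, the determinant of multiplication by $J$ on $Q_T$ is a nonzero
holomorphic function of $T$. It cannot vanish on an open set of hermitian matrices.
Call $T\in W$ {\em good} if it is hermitian and this determinant is not zero. For good
$T$, the function $J$ has no zero on $Y_T$. By Lemma~\ref{jac}, every point of $Y_T$
then has corank $2$ and is a simple solution of $h=0$. Hence $Q_T$ is the algebra of
functions on $Y_T$, and (\ref{trace}) gives
\begin{equation}
\label{residue}
\lambda_T(f)=\sum_{y\in Y_T}\frac{f(y)}{J(y,T)} .
\end{equation}
Moreover $X(\bar y,T)=X(y,T)^\dagger$ and $J(\bar y,T)=\overline{J(y,T)}$. So
$\lambda_T$ is real on real polynomials and $G_m(T)$ is hermitian. By continuity this
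holds for all hermitian $T\in W$. As the rank is constant, so is the signature:
$\sig G_m(T)=\sig G_m(0)$.

Any real form $\varphi$ can be written $\varphi(f)=\lambda_0(uf)$ with $u\in Q$. The
condition $\varphi(J)>0$ means $u(0)>0$, and then $u=v^2$ for a unit $v\in Q$.
Replacing $\lambda_0$ by $\varphi$ amounts to replacing the basis $e_a$ by $ve_a$.
Therefore $s_m=\sig G_m(T)$ for every good $T$.

\paragraph{Counting the conical points -}
Take a good $T$ close to $0$. By (\ref{residue}), $G_m(T)$ is the matrix of the form
$$
\psi\mapsto\sum_{y\in Y_T}\frac{1}{J(y,T)}\,
\big\langle\psi(\bar y)\,\big|\,\Lambda^mX(y,T)\,\psi(y)\big\rangle
$$
on functions $\psi:Y_T\to\Lambda^m\CC^N$. A pair $y\neq\bar y$ contributes signature
zero, since changing the sign of $\psi(y)$ reverses the sign of its contribution.

A real point of $Y_T$ is a closing, in the ball $|p|<\rho$, of a gap of $H+T$ between
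two of the bands that meet at $\tau$. If it is the $j$-th gap, then $X$ has $j-1$
negative and $N-1-j$ positive eigenvalues. Hence
\begin{equation}
\label{ext}
\sum_mt^m\sig\Lambda^mX=(1-t)^{j-1}(1+t)^{N-1-j}.
\end{equation}
After a constant unitary conjugation, $X=\diag(0,D)$ at this point. Then $dh$ is the
compression of $dH-dE$ to the kernel. It equals
$df_0-dE+\vec\sigma\cdot d\vec f$, where $f_0+\vec\sigma\cdot\vec f$ is the effective
Hamiltonian of the two bands. Lemma~\ref{jac} gives
$J=(\det D)^2\det(\partial\vec f/\partial p)$. So the point is conical, and its Berry
index is $\sgn J$ by \cite[Theorem 2]{Be}.

For small $T$ the $j$-th gap stays open on the sphere $|p|=\rho$, and the integer
(\ref{index}) is unchanged. By Stokes' theorem, $n_j(\tau)$ is the sum of $\sgn J$ over
the real points that belong to the $j$-th gap. With (\ref{ext}) we obtain
$$
\sum_{m=0}^{N-2}s_m\,t^m=\sum_{j=1}^{N-1}n_j\,(1-t)^{j-1}(1+t)^{N-1-j}.
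$$
The substitution $t=(1-z)/(1+z)$ yields (\ref{formula}). If all touchings are of finite
type, they form a compact discrete set, and (\ref{stokes}) gives the last assertion
of Theorem~\ref{main}. \hfill$\Box$

\section{Computation of the Berry indices}
\label{comp}

\paragraph{Arbitrary analytic touchings -}
We prove Theorem~\ref{analytic}. For $\vec v\in\CC^3\setminus\{0\}$, the matrix
$\vec v\cdot\vec S$ is conjugate under $SL_2(\CC)$ to a nonzero multiple of $S_3$ or of
$S_1+iS_2$. All its eigenspaces are therefore lines. It follows that
\begin{equation}
\label{spin}
\adj(\vec v\cdot\vec S-e)\neq0\qquad\mbox{for all }(e,\vec v)\in\CC^4\setminus\{0\},
\end{equation}
a property of the spin model also used in \cite{FPPV}.

Suppose that $\adj(\widetilde H(p)-E)$ vanishes along an unbounded sequence in
$\CC^4$. Divide $\widetilde H(p)-E$ by $\max(|E|,|p|^{r+1})$. The term $H^{(r)}$ tends
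to zero, and a convergent subsequence contradicts (\ref{spin}). The zero set is thus a
bounded algebraic set, hence finite. By the Nullstellensatz the touching is of finite
type.

Since $\widetilde H-H=O(|p|^{r+1})$, the $j$-th gap is at least $c|p|^r/2$ for small
$p$ along the segment from $H$ to $\widetilde H$. So $n_j$ is the same for both.
Finally, if $H$ is real analytic, $g_j$ is continuous and subanalytic. At an isolated
zero, the \L ojasiewicz inequality \cite{BM} provides $c$ and $r$. \hfill$\Box$

\paragraph{Conical triple touchings -}
Let $N=3$, and let $H$ be linear in $p$ and of finite type. Terms of higher order would
not alter the indices. The algebra $Q$ is graded and $J$ has degree $2$. By
Theorem~\ref{main}, $Q$ has the basis $1,E,p_1,p_2,p_3,J$. Take $\varphi$ to vanish in
degrees $0$ and $1$, and put $\gamma_{ab}=\varphi(y_ay_b)$. Up to a positive factor,
$\gamma$ is the only real symmetric $4\times4$ matrix with
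$$
\sum_{a,b}\gamma_{ab}\,\partial_a\partial_bA=0,\qquad
\sum_{a,b}\gamma_{ab}\,\partial_a\partial_bJ>0 .
$$
The elements $1$ and $J$ span a plane of signature zero, so $s_0=\sig\gamma$. The
matrix $G_1$ only pairs degree $0$ with degree $1$, so $s_1=0$. The touching therefore
contributes
$$
(\Delta\Ch_1,\Delta\Ch_2,\Delta\Ch_3)=\tfrac12\sig\gamma\;(-1,0,1).
$$
This replaces the sign of the Jacobian for three bands. It decides, by one linear
system, among the values $0,\pm1,\pm2$ found in \cite{Hu}.

\paragraph{Two touchings with the same algebra -}
With $w=\xi_1-i\xi_2$ and $\kappa=\pm1$, let
$$
H=\begin{pmatrix}\epsilon&w&0\\ \bar w&\kappa\epsilon^2&w\\0&\bar w&0\end{pmatrix}.
$$
The diagonal entries of $K$ are $u_1=\epsilon-E$, $u_2=\kappa\epsilon^2-E$ and $u_3=-E$.
Up to sign and conjugation, the entries of $A$ are $w^2$, $wu_1$, $wu_3$, $u_1u_3$,
$u_1u_2-|w|^2$ and $u_2u_3-|w|^2$. In $Q$ they give
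$$
\xi_1\xi_2=\xi_aE=\xi_a\epsilon=\epsilon^4=0,\qquad
E^2=E\epsilon=2\xi_1^2=2\xi_2^2=\kappa\epsilon^3 .
$$
(The relation $\epsilon^4=0$ comes from $\kappa\epsilon^4=E^2\epsilon=\epsilon^5$.) A
basis is $1,E,\epsilon,\xi_1,\xi_2,\epsilon^2,\epsilon^3$. Expanding (\ref{J}) gives
\begin{eqnarray*}
4J&=&(1-2\kappa\epsilon)(2u_3^2-u_1u_3)+2\kappa\epsilon\,(2u_1^2-u_1u_3)\\
&&+\;u_2(u_1+u_3)+6|w|^2,
\end{eqnarray*}
which equals $14\kappa\epsilon^3$ in $Q$. Let $\varphi(\kappa\epsilon^3)=1$, and let
$\varphi$ vanish on the other basis elements.

For $G_0$, the pairs $(1,\epsilon^3)$ and $(\epsilon,\epsilon^2)$ span planes of
signature zero. Their orthogonal complement has the positive orthogonal basis
$u_2,\xi_1,\xi_2$. So $s_0=3$.

The blocks of $G_1$ are the matrices $\varphi(e_ae_bK)$. We have $\varphi(K)=0$,
$\varphi(EK)=\diag(0,-1,-1)$ and $\varphi(\epsilon^2K)=\diag(\kappa,0,0)$. Outside the
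row and column of the basis element $1$, the only nonzero block is
$e_a=e_b=\epsilon$. Thus $G_1$ splits into three planes of signature zero, a line of
sign $\kappa$, and its kernel. So $s_1=\kappa$.

By (\ref{formula}), the Chern numbers change by $(-2,1,1)$ if $\kappa=1$, and by
$(-1,-1,2)$ if $\kappa=-1$. Yet $(E,\epsilon)\mapsto(-E,-\epsilon)$ is an isomorphism
between the two algebras that preserves $J$. In contrast with the case of two bands,
$(Q,J)$ does not determine the indices.

\paragraph{Parabolic and flatter touchings -}
Let $H=\epsilon H_0+H_d(\xi)$ be a $k\times k$ Hamiltonian, with $H_d$ a homogeneous
polynomial of degree $d\geq2$, and with simple spectrum for $p\neq0$. Its contribution
to the jumps satisfies the sharp inequality
\begin{equation}
\label{bound}
\Big|\sum_{l=1}^k l\,\Delta\Ch_l\Big|\leq d\,\frac{k(k^2-1)}{6}.
\end{equation}
Equality holds for
$\epsilon S_3+{\rm Re}(\xi_1+i\xi_2)^dS_1+{\rm Im}(\xi_1+i\xi_2)^dS_2$. This is the spin
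model composed with a map of degree $d$, so $n_j=d\,j(k-j)$ by \cite{Ber}.

To prove (\ref{bound}) we apply to $G_0$ the argument that Arnold \cite{Ar} used for
vector fields. By (\ref{stokes}), and (\ref{formula}) at $z=1$, the sum in
(\ref{bound}) is $\sum_jn_j=s_0$ whenever $H$ is of finite type. Give weight $d$ to
$E,\epsilon$ and weight $1$ to $\xi_1,\xi_2$. Finite type means that the entries of $A$
have no common zero in the complex weighted projective space. This is a Zariski open
condition on $(H_0,H_d)$, and the example above satisfies it by (\ref{spin}). We may
thus assume it, after a perturbation too small to change the indices.

Now $J$ has weight $2\nu$, where $\nu=d(k-1)-1$. Take $\varphi$ to vanish in all other
weights. Then $G_0$ pairs weight $i$ with weight $2\nu-i$, and only weight $\nu$
contributes to the signature. So $|s_0|$ is at most the number of monomials of weight
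$\nu$, which is $\sum_{i=0}^{k-2}(i+1)\,d\,(k-1-i)=d\,k(k^2-1)/6$. \hfill$\Box$

\medskip
\noindent For $k=d=2$ the bound is the value $2$ found in \cite{Be}. In the extremal
example the three quadratic coefficients of $\vec f$ are linearly dependent. The
vanishing of the index asserted for that case at the end of \cite{Be} therefore needs
a further hypothesis.

\paragraph{The denominator -}
We prove Theorem~\ref{optimal}. Put $\vec f=(p_1^3,p_2^3,p_3^3)$ and
$$
H_a(p)=\diag\big(\vec\sigma\cdot\vec f,\ a_1|p|^2,\dots,a_{k-2}|p|^2\big)
+p_1^4S_1+p_2^4S_2+p_3^4S_3 .
$$
The proof of Theorem~\ref{analytic} shows that the touching is of finite type for every
$a$. Suppose that the $a_i$ are nonzero and distinct. Without the quartic term, the
first gap is at least $c|p|^3$ near $0$, so that term can be dropped when computing
$n_1$. If all $a_i$ are positive, the lowest band is that of $\vec\sigma\cdot\vec f$,
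and $n_1=1$. Otherwise it has a constant eigenvector, and $n_1=0$.

The rest is the sign counting familiar from the theory of reduced Witt rings \cite{BB}.
Let $F$ have $\nu$ rows. Over $\CC(a)$ it is congruent to $\diag(b_1,\dots,b_\nu)$ with
$b_i\in\RR[a]$. Hence $q\,n_1=\sum_i\sgn b_i$ wherever a certain nonzero polynomial
$b_0$ does not vanish. Take an integer $L\geq2$ larger than the degrees of
$b_0,\dots,b_\nu$, and substitute $a_i=\theta_it^{L^i}$ with $\theta_i=\pm1$. Distinct
monomials give distinct powers of $t$. For small $t>0$, each nonzero $b_i$ therefore has
the sign of one of its terms, and this term is the same for all $\theta$. As a function
of $\theta$, that sign is plus or minus a character of the group $\{\pm1\}^{k-2}$.

The function equal to $q$ at $\theta=(1,\dots,1)$ and to $0$ elsewhere is thus a signed
sum of at most $\nu$ characters. All its $2^{k-2}$ Fourier coefficients equal
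$q/2^{k-2}$. This number must be an integer, and $\nu\geq q$. \hfill$\Box$

\medskip
\noindent The value $q=2^{k-2}$ is reached by $F=G_0\oplus\dots\oplus G_{k-2}$. Indeed,
$\mu$ is bounded in this family by B\'ezout's theorem. A monomial basis of $Q$ and a form
$\varphi$ with $\varphi(J)=1$ can then be found by linear algebra over $\RR(a)$, and they
specialize outside a proper algebraic subset.

\end{document}
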